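\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage{color}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bal}{\pmb{\alpha}}
\newcommand{\bbe}{\pmb{\beta}}
\def\p{{\bf p}}
\def\q{{\bf q}}
\def\r{{\bf r}}
\def\v{{\bf v}}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\A{{\bf A}}
\def\E{{\bf E}}
\def\J{{\bf J}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
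\DeclareMathOperator{\trdeg}{trdeg}

\title{A Short Proof of Unique Trilateration\\ from Unlabeled Path or Loop Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\p$ be a generic configuration of $n$ points in $\RR^d$, where $d\ge 2$.
Suppose that we learn the lengths of some paths or loops through these points,
but not which path or loop has which length. Gkioulekas, Gortler, Theran and
Zickler proved that these numbers determine $\p$, up to congruence and an
integer scale, whenever the measurements allow for trilateration. Their proof
depends on a classification of the linear automorphisms of a complex variety,
and in the plane it is computer aided. In this paper, we give a short,
self-contained proof of their theorem and of its certificate version. The proof
needs no classification and no computer, and one argument covers paths, loops
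and all $d\ge 2$. Its main step is to show that the relevant linear maps
preserve the set of real Euclidean length vectors, on which a sum of lengths
can vanish only term by term.
\end{abstract}

\section{Introduction}

Imagine a device that sends a pulse into a scene of small scatterers and then
listens for echoes. Each delay it records is the length of a closed walk through
the scene. The device cannot tell which scatterers an echo has visited, or how
often. We would like to know whether the list of delays determines the scene.

When each number is known to be a single interpoint distance, this kind of
question is well understood. Boutin and Kemper~\cite{BK} showed that a generic
configuration is determined by the unlabeled list of all of its distances.
Duxbury et al.~\cite{dux} describe how to rebuild a configuration from such data
one point at a time, by trilateration. Gortler, Theran and Thurston~\cite{GTT}
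extended the uniqueness result to all generically globally rigid graphs.

Sums of distances are harder to deal with, since some collection of sums might
imitate the distances of a different configuration. Gkioulekas, Gortler, Theran
and Zickler~\cite{GGTZ} (see also the earlier version~\cite{GGTZ0}) proved that,
generically, this does not fool trilateration. Theirs is the only proof that we
know of, and its hardest parts are in a companion paper~\cite{lin}. There, a
complex ``unsquared measurement variety'' is shown to be irreducible, and its
linear automorphisms are classified. For four points in the plane there are
exceptional automorphisms. These are determined with a computer, and the loop
setting calls for two further machine checks over $23040$ matrices.

Here we prove both main theorems of~\cite{GGTZ}, under the same hypotheses,
without that machinery. We quote no result of \cite{GGTZ} or \cite{lin} in the
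proofs; the textbook facts that we use are listed in Section~\ref{sec:sets}.
The saving comes from never determining the automorphism group, so the
classification in~\cite{lin} is not reproved here.

\section{Idea Overview}

\subsection{One trilateration step}

A trilateration step interprets some measured numbers as the edge lengths of
$d+2$ points. The difficulty is to show that these points are, up to scale,
really $d+2$ of the points of $\p$. The supposed edge lengths are linear forms in
the true ones. As in~\cite{lin}, one first shows that the forms involve only
$d+2$ points of $\p$. This leaves us with an invertible square matrix $\A$ that
preserves the Cayley--Menger hypersurface.

At this point we depart from the earlier proof. Let $\cL$ be the set of edge
length vectors of real configurations of $d+2$ points in $\RR^d$. We observe that
$\cL$ is the closure of one connected component of the smooth real locus of the
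hypersurface. Our data provides one point of this component that $\A$ maps into
the same component. Therefore $\A\cL=\cL$.

On $\cL$, a non-negative combination of lengths vanishes only if every edge in it
collapses. Collapsing two edges is more restrictive than collapsing one, so an
invertible map that preserves $\cL$ cannot turn a sum of several edges into a
single edge. The triangle inequality then identifies $\A$ as a scaled relabeling
of the vertices. We need non-negativity only for the edges and the triangle
perimeters at one vertex. These are what loops measure, so paths and loops are
handled together.

\subsection{What is borrowed}

The outer structure of the proof is that of~\cite{GGTZ}: analyze one step,
induct to get the certificate theorem, and exchange the two configurations to get
global rigidity. Lemma~\ref{lem:support} is the case that we need of a theorem
in~\cite{lin}, and the idea of playing sign changes against a determinant comes
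from there as well. That paper also uses the connectedness of a smooth
\emph{complex} locus, in order to prove irreducibility; we replace that proof with
the classical independence of square roots. Recovering a vertex relabeling from
the adjacency of edges is an old device, used in this context in~\cite{BK}.
The new part of our argument is Lemmas~\ref{lem:real} and~\ref{lem:positive}.
A related result, which we do not use, is the determination of the isometries of
the cut and metric cones~\cite{DGP}, where four points are again exceptional.

\section{Definitions and Main Results}

Our terminology follows~\cite{GGTZ}. Throughout, $d\ge2$, and we write
$N:=\binom n2$ and $D:=\binom{d+2}2$.

\begin{definition}
A \defn{configuration} is a sequence $\p=(\p_1,\dots,\p_n)$ of points in $\RR^d$.
It is \defn{generic} if its $dn$ coordinates are algebraically independent over
$\QQ$. For an edge $e=ij$ of $K_n$, set $l_e(\p):=|\p_i-\p_j|$ and
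$m_e(\p):=l_e(\p)^2$. These numbers form vectors $l(\p),m(\p)\in\RR^N$. We write
$\p_T$ for the subconfiguration on the vertices $T$, and $s\cdot\p$ for $\p$
scaled by $s$.
\end{definition}

\begin{definition}
An \defn{edge multiset} $\alpha$ gives each edge a non-negative integer
multiplicity $\alpha^e$. Its length is $\la\alpha,\p\ra:=\sum_e\alpha^e l_e(\p)$.
A \defn{path} is a walk in $K_n$ and a \defn{loop} is a closed walk; we identify
each with the multiset of edges that it traverses. The loops $(i,j,i)$ and
$(i,j,k,i)$ are called \defn{pings} and \defn{triangles}. An \defn{ensemble}
$\bal$ is a finite sequence of edge multisets, and $\la\bal,\p\ra$ is the sequence
of their lengths. In $s\cdot\bal$, all multiplicities are multiplied by $s$.
\end{definition}

\begin{definition}
Let $T$ be a set of $d+2$ vertices, one of which is called the \defn{apex}. In the
path setting, the \defn{canonical measurements} of $T$ are its $D$ edges. In the
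loop setting, they are the $D$ pings and triangles in $T$ that start at the apex.

A path or loop ensemble \defn{allows for trilateration} if the vertices can be
numbered so that it includes:
\begin{itemize}
\item[(i)] all canonical measurements of the \defn{base} $T_{d+2}:=\{1,\dots,d+2\}$;
\item[(ii)] for each vertex $j>d+2$, those canonical measurements of a set
$T_j=R_j\cup\{j\}$ that visit $j$. Here $R_j$ consists of $d+1$ vertices
preceding $j$, among them the apex.
\end{itemize}
The ensemble trilaterates $\q$ \defn{nicely} if these choices can be made so that,
for each $j\ge d+2$, the $D$ edge lengths of $\q_{T_j}$ are linearly independent
over $\QQ$.
\end{definition}

In~\cite{GGTZ}, niceness is phrased in terms of the $D$ numbers used at a step,
base included: the measured values together with the known edge lengths within
$R_j$. Those numbers and the edge lengths of $\q_{T_j}$ differ by an invertible
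rational matrix, so the condition is the same.

\subsection{Results}

The following are the two main theorems of \cite[Section 3.1]{GGTZ}. The first is
a global rigidity statement.

\begin{mdframed}
\begin{theorem}\label{thm:global}
Let $d\ge2$, let $\p$ be a generic configuration of $n\ge d+2$ points, and let
$\bal$ be a path or loop ensemble that allows for trilateration. Let $\q$ be any
configuration of $n$ points, and $\bbe$ any ensemble of edge multisets, with
$\la\bbe,\q\ra=\la\bal,\p\ra$.

Then, for some integer $s\ge1$ and some relabeling of the vertices of $\q$, the
configuration $s\cdot\q$ is congruent to $\p$, and $\bbe=s\cdot\bal$.
\end{theorem}
\end{mdframed}

The second certifies any nice trilateration that is found within the data. It is
the basis for the reconstruction algorithm of~\cite{GGTZ}.

\begin{mdframed}
\begin{theorem}\label{thm:cert}
Let $d\ge2$, let $\p$ be a generic configuration of $n\ge d+2$ points, and let
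$\bal$ be any ensemble of edge multisets. Let $\q$ be a configuration of $n'$
distinct points that is nicely trilaterated by a path or loop ensemble $\bbe$.
Suppose that $\la\bbe,\q\ra=\la\bal^-,\p\ra$ for a subsequence $\bal^-$ of $\bal$,
and let $S$ be the set of endpoints of the edges occurring in $\bal^-$.

Then, for some integer $s\ge1$ and some relabeling of $S$, the configuration
$s\cdot\p_S$ is congruent to $\q$, and $\bal^-=s\cdot\bbe$.
\end{theorem}
\end{mdframed}

\section{Measurement Sets}\label{sec:sets}

When we consider $d+2$ points on their own, we number them $0,\dots,d+1$, with $0$
as the apex, and index the coordinates of $\RR^D$ by the edges $ab$. We write $z^2$
for the coordinatewise square of a vector $z$.

\begin{definition}
Let $\cL\subseteq\RR^D$ be the set of vectors $l(\y)$, where $\y$ ranges over all
configurations of $d+2$ points in $\RR^d$, degenerate ones included. For
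$u\in\CC^D$, let $G(u)$ be the symmetric matrix with entries
\[
G(u)_{ab}:=\tfrac12(u_{0a}+u_{0b}-u_{ab}),\qquad 1\le a,b\le d+1,
\]
where $u_{aa}:=0$. The \defn{Cayley--Menger polynomial} is $F(z):=\det G(z^2)$.
\end{definition}

The map $G$ is a linear isomorphism onto the symmetric matrices, and $G(m(\y))$ is
the Gram matrix of the vectors $\y_a-\y_0$. Thus $F$ is a non-zero form with
rational coefficients that vanishes on $\cL$.

Besides linear algebra and calculus, we use these standard facts.
\begin{itemize}
\item[(F1)] A vector $z$ lies in $\cL$ iff $z\ge0$ and $G(z^2)$ is positive
semidefinite and singular. In particular, $\cL$ is closed. Configurations with the
same edge lengths are congruent~\cite{YH}.
\item[(F2)] Let $c_1,\dots,c_N$ lie in a field $K$ of characteristic zero, and
suppose that no product over a non-empty subset of them is a square in $K$. Then
the $2^N$ products $\prod_{i\in I}\sqrt{c_i}$ are linearly independent over $K$
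\cite[Chapter VI, \S8]{lang}.
\item[(F3)] The determinant of a symmetric matrix of indeterminates is irreducible
over $\CC$ \cite[\S61]{bocher}. By the Nullstellensatz, it divides every polynomial
that vanishes on all singular complex symmetric matrices.
\item[(F4)] The complement in $\RR^k$ of an algebraic set of codimension at least
two is connected and dense.
\item[(F5)] The quotient of a finitely generated domain over $\QQ$ by a non-zero
prime ideal has strictly smaller transcendence degree.
\end{itemize}

It will be convenient to have a form of genericity that depends only on distances.
Let $\x$ denote a configuration of $n$ points with indeterminate coordinates.

\begin{definition}
A configuration $\p$ of $n\ge d+2$ points is \defn{metrically generic} if every
rational polynomial $Q$ with $Q(m(\p))=0$ satisfies $Q(m(\x))\equiv0$. Equivalently,
the evaluation map $\QQ[m(\x)]\to\QQ[m(\p)]$ is an isomorphism.
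\end{definition}

Generic configurations are metrically generic. If $\p$ is metrically generic, so is
each subconfiguration of $d+2$ points. Moreover, any $d+1$ points of $\p$ are
affinely independent, because their Gram determinant is a rational polynomial in
the squared lengths that does not vanish identically.

\begin{lemma}\label{lem:roots}
Let $\p$ be metrically generic, and let $P$ be a rational polynomial with
$P(l(\p))=0$. Group its monomials by the parities of their exponents:
\[
P(z)=\sum_I P_I(z^2)\prod_{e\in I}z_e ,
\]
where $I$ ranges over sets of edges. Then $P_I(m(\x))\equiv0$ for every $I$.
Consequently:
\begin{itemize}
\item[(a)] $P(\diag(\varepsilon)\,l(\p'))=0$ for all configurations $\p'$ of $n$
points and all $\varepsilon\in\{\pm1\}^N$;
\item[(b)] the $N$ edge lengths of $\p$ are linearly independent over $\QQ$.
\end{itemize}
\end{lemma}
\begin{proof}
The real zero set of the quadratic form $m_e(\x)$ has codimension $d\ge2$. So this
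form has no real linear factor, and it is irreducible in $\QQ[\x]$. Distinct edges
give non-proportional forms. By unique factorization, no non-empty product of
distinct $m_e(\x)$ is a square in $\QQ(\x)$, or in its subfield $\QQ(m(\x))$. That
subfield is isomorphic to $K:=\QQ(m(\p))$ by evaluation. From (F2), the products
$\prod_{e\in I}l_e(\p)$ are linearly independent over $K$, which includes (b).
Hence each $P_I(m(\p))$ is zero, and so $P_I(m(\x))\equiv0$. This gives (a).
\end{proof}

\section{Paths and Loops}

\subsection{First case: $d+2$ points}

We begin with linear maps from $\RR^D$ to itself. Our first lemma says that a
single generic coincidence forces such a map to preserve all of $\cL$.

\begin{lemma}\label{lem:real}
Let $\r$ be a metrically generic configuration of $d+2$ points, and let $\A$ be an
invertible rational $D\times D$ matrix with $\A\,l(\r)\in\cL$. Then $\A\cL=\cL$.
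\end{lemma}
\begin{proof}
The polynomial $P(z):=F(\A z)$ vanishes at $l(\r)$. By Lemma~\ref{lem:roots}, each
$P_I(m(\x))$ is the zero polynomial, so it also vanishes for complex $\x$. Every
singular complex symmetric matrix of size $d+1$ is the Gram matrix, taken without
conjugation, of $d+1$ vectors in $\CC^d$. So by (F3), $\det G(u)$ divides each
$P_I(u)$, and therefore $F$ divides $P$. As both are non-zero forms of the same
degree, $P$ is a non-zero constant multiple of $F$. It follows that $\A$ restricts
to a homeomorphism of
\[
Z:=\{z\in\RR^D : F(z)=0,\ \nabla F(z)\ne0\}
\]
onto itself. We will show that $Z\cap\cL$ is a connected component of $Z$.

Let $U$ be the set of configurations of $d+2$ distinct points that affinely span
$\RR^d$. We claim that $l(\y)\in Z$ iff $\y\in U$. Put $z=l(\y)$ and $G=G(z^2)$, and
recall that the differential of the determinant at $G$ is
$H\mapsto\operatorname{tr}(\adj(G)H)$. If $\y$ does not span, then $G$ has rank less
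than $d$, so $\adj G=0$ and $\nabla F(z)=0$. If $\y$ spans, it has a non-zero affine
dependence $(\mu_0,\dots,\mu_{d+1})$, unique up to scale. The kernel of $G$ is
spanned by $(\mu_1,\dots,\mu_{d+1})$, so $(\adj G)_{ab}=\kappa\mu_a\mu_b$ for some
$\kappa\neq0$. Using $\sum_{a\ge0}\mu_a=0$, we get
\[
\frac{\partial F}{\partial z_{ab}}(z)=-2\kappa\,\mu_a\mu_b\,z_{ab},
\qquad 0\le a<b\le d+1 .
\]
At least two of the $\mu_a$ are non-zero, so $\nabla F(z)\ne0$ when the points are
distinct. If instead $\y_a=\y_b$, then $\mu$ is supported on $\{a,b\}$ and
$\nabla F(z)=0$. This proves the claim, so $Z\cap\cL=l(U)$.

The set $Z\cap\cL$ is closed in $Z$ by (F1). It is also open in $Z$. Indeed, near a
point of $l(U)$, all coordinates of $z$ are positive and $G(z^2)$ has at least $d$
positive eigenvalues. On $Z$ the remaining eigenvalue is zero, and (F1) gives
$z\in\cL$. Finally, two points coincide in codimension $d\ge2$, and the
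$(d+1)\times d$ matrix with rows $\y_a-\y_0$ drops rank in codimension $2$. By (F4),
$U$ is connected and dense. So $l(U)$ is a connected component of $Z$, and its
closure in $\RR^D$ is $\cL$.

Now $\A$ permutes the components of $Z$. Since $\r\in U$, we have $l(\r)\in l(U)$ and
$\A\,l(\r)\in Z\cap\cL=l(U)$. Thus $\A$ maps $l(U)$ onto itself. Taking closures
finishes the proof.
\end{proof}

Next we bring in the fact that measurements add lengths and never subtract them.
We write $\A_{ab}$ for the row of $\A$ indexed by the edge $ab$.

\begin{lemma}\label{lem:positive}
Let $\A$ be an invertible real $D\times D$ matrix with $\A\cL=\cL$. Suppose that, for
all distinct $a,b\ge1$, the rows $\A_{0a}$ and the sums $\A_{0a}+\A_{0b}+\A_{ab}$ have
non-negative entries. Then there are $s>0$ and a permutation $\sigma$ of the
vertices such that $(\A z)_{ab}=s\,z_{\sigma(a)\sigma(b)}$ for all edges $ab$.
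\end{lemma}
\begin{proof}
\emph{Edges at the apex.} Let $\cL_e:=\{z\in\cL:z_e=0\}$. By symmetry, the linear
spans of the sets $\cL_e$ all have the same dimension. For $f\ne e$, some point of
$\cL_e$ has $z_f\ne0$, so $\cL_e\cap\cL_f$ spans a space of smaller dimension. Since
$\A_{0a}$ and the points of $\cL$ are non-negative,
\[
\A^{-1}\cL_{0a}=\{z\in\cL:(\A z)_{0a}=0\}
=\bigcap_{e\,\in\,\operatorname{supp}\A_{0a}}\cL_e .
\]
The map $\A^{-1}$ preserves the dimensions of spans, so this support is a single
edge $e_a$. That is, $(\A z)_{0a}=c_a z_{e_a}$ with $c_a>0$. The $e_a$ are distinct,
as $\A$ is invertible.

\emph{Triangles at the apex.} Fix distinct $a,b\ge1$. Let $z^*\in\cL$ come from a
configuration in which $e_a$ and $e_b$ are collapsed, and which has no coincidences
other than those that this forces. The zero coordinates of $z^*$ are $e_a$, $e_b$
and, if these two edges meet, the third side $f_{ab}$ of their triangle. We have
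$\A z^*\in\cL$ and $(\A z^*)_{0a}=(\A z^*)_{0b}=0$, so $(\A z^*)_{ab}=0$ as well. The
non-negative row $\A_{0a}+\A_{0b}+\A_{ab}$ is therefore supported on the zero
coordinates of $z^*$, and then so is $\A_{ab}$. The rows $\A_{0a},\A_{0b},\A_{ab}$ are
linearly independent, so there must be three such coordinates. Hence $e_a$ and $e_b$
meet, and there is an invertible linear map $B$ of $\RR^3$ with
\[
\big((\A z)_{0a},(\A z)_{0b},(\A z)_{ab}\big)=B\,(z_{e_a},z_{e_b},z_{f_{ab}}).
\]
As $z$ ranges over $\cL$, each of these two triples ranges over the whole cone cut
out by the three triangle inequalities. So $B$ permutes the extreme rays of this
cone, which are spanned by $(0,1,1)$, $(1,0,1)$ and $(1,1,0)$. But $B$ multiplies the
first two coordinates by $c_a$ and $c_b$, so it maps each ray to itself. The third ray
gives $c_a=c_b$, and then $B$ acts on all three rays by this same factor. Thus the
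$c_a$ have a common value $s$, and $(\A z)_{ab}=s\,z_{f_{ab}}$.

\emph{The relabeling.} The $d+1$ edges $e_a$ meet pairwise. No three of them form a
triangle, since $e_c=f_{ab}$ would make two rows of $\A$ equal. So they have a common
vertex $\sigma(0)$. Writing $e_a=\sigma(0)\sigma(a)$ defines $\sigma$, and then
$f_{ab}=\sigma(a)\sigma(b)$.
\end{proof}

\begin{remark}
The sign hypothesis cannot be dropped. For $d=2$, the Regge symmetry keeps $z_{01}$
and $z_{23}$, and replaces each other coordinate $z_e$ by $h-z_e$, where $h$ is half
the sum of those four coordinates. It preserves $\cL$ (see~\cite{roberts,lin}), and it
is the source of the exceptional automorphisms. The first paragraph of the proof
above excludes all of these at once.
\end{remark}

\subsection{Small images}

We now reduce from $n$ points to $d+2$.

\begin{lemma}\label{lem:support}
Let $\p$ be a metrically generic configuration of $n$ points, and let $\E$ be a
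rational $D\times N$ matrix of rank $D$ with $F(\E\,l(\p))=0$. Then the non-zero
columns of $\E$ are indexed by the edges of one $K_{d+2}$ in $K_n$.
\end{lemma}
\begin{proof}
The points of $\p$ are distinct, so $l$ is smooth near $\p$. Let $\J$ be its Jacobian
at $\p$. For each $\varepsilon\in\{\pm1\}^N$, Lemma~\ref{lem:roots}(a) says that the map
$\E\diag(\varepsilon)\,l(\cdot)$ takes its values in the zero set of $F$. That set has
empty interior, so $\E\diag(\varepsilon)\J$ has rank less than $D$. In the matrix
$\E\diag(t)\J$, each variable $t_e$ multiplies a matrix of rank at most one. So each
$D\times D$ minor has degree at most one in each $t_e$. Since it vanishes on
$\{\pm1\}^N$, it vanishes for all $t$.

Let $I$ be any set of $D$ edges that indexes independent columns of $\E$. Taking $t$
to be the indicator vector of $I$, we see that the rows of $\J$ indexed by $I$ are
dependent. Thus there are numbers $\omega_{ij}$, with non-empty support
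$H\subseteq I$, such that
\[
\sum_{j:\,ij\in H}\omega_{ij}\,\frac{\p_i-\p_j}{l_{ij}(\p)}=0
\qquad\text{for every vertex } i.
\]
Any $d+1$ points of $\p$ are affinely independent, so each vertex of $H$ has degree at
least $d+1$. Then $H$ has at least $d+2$ vertices, and at least $D$ edges, with equality
only for $K_{d+2}$. As $|I|=D$, the set $I$ is a $K_{d+2}$.

Fix one such $I$. A non-zero column outside of $I$ could be exchanged for a column in
$I$ to give another basis. This would be a second $K_{d+2}$ sharing exactly $D-1$ edges
with the first. That is impossible, since those edges already cover all $d+2$ vertices.
\end{proof}

\subsection{Consistent $K_{d+2}$}

Together, the three lemmas describe one step of trilateration, in either setting.

\begin{proposition}\label{prop:step}
Let $\p$ be metrically generic. Let $\y=(\y_0,\dots,\y_{d+1})$ be a configuration
whose edge lengths are linearly independent over $\QQ$. Suppose that each of the numbers
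\[
l_{0a}(\y)\qquad\text{and}\qquad l_{0a}(\y)+l_{0b}(\y)+l_{ab}(\y)
\qquad(a,b\ge1,\ a\ne b)
\]
is a non-negative rational combination of the edge lengths of $\p$. Then there are a
rational $s>0$ and an injection $\psi$ from the vertices of $\y$ to those of $\p$ such
that $l_{ab}(\y)=s\,l_{\psi(a)\psi(b)}(\p)$ for all edges $ab$.
\end{proposition}
\begin{proof}
By subtraction, $l(\y)=\E\,l(\p)$ for a rational matrix $\E$ in which the rows $\E_{0a}$
and the sums $\E_{0a}+\E_{0b}+\E_{ab}$ are non-negative. A rational dependence among the
rows of $\E$ would give one among the edge lengths of $\y$, so $\E$ has rank $D$. Also
$F(\E\,l(\p))=F(l(\y))=0$. By Lemma~\ref{lem:support}, deleting the zero columns of $\E$
leaves an invertible matrix $\A$ with $l(\y)=\A\,l(\p_T)$, where $T$ has $d+2$ vertices.
Lemma~\ref{lem:real} gives $\A\cL=\cL$, and Lemma~\ref{lem:positive} gives $\psi$ and $s$.
The number $s$ is an entry of $\A$, so it is rational.
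\end{proof}

\subsection{Trilateration}

What remains is to glue the steps together. We prove Theorem~\ref{thm:cert} assuming
only that $\p$ is metrically generic.

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
Number the vertices of $\q$ according to a nice trilateration. Each length measured by
$\bbe$ on $\q$ is a non-negative integer combination of the edge lengths of $\p$. So
Proposition~\ref{prop:step} applies to the base, in both settings. By (F1), after
applying a congruence to $\q$, we have
\begin{equation}\label{eq:placed}
\q_i=s\,\p_{\varphi(i)}
\end{equation}
for $i\le d+2$, where $s>0$ is rational and $\varphi$ is injective.

Let $j>d+2$, and suppose that \eqref{eq:placed} holds for all $i<j$, with $\varphi$
injective. Every canonical measurement of $T_j$ either belongs to $\bbe$ or stays inside
$R_j$. In the second case, \eqref{eq:placed} shows that its length is again a
non-negative rational combination of the edge lengths of $\p$. So
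Proposition~\ref{prop:step} applies to $\q_{T_j}$, giving a rational scale $s'$ and an
injection $\psi$. For distinct $a,b\in R_j$ we have
\[
s\,l_{\varphi(a)\varphi(b)}(\p)=l_{ab}(\q)=s'\,l_{\psi(a)\psi(b)}(\p).
\]
By Lemma~\ref{lem:roots}(b), $s'=s$ and $\{\varphi(a),\varphi(b)\}=\{\psi(a),\psi(b)\}$.
Since $|R_j|\ge3$, it follows that $\psi=\varphi$ on $R_j$. The points $\q_j$ and
$s\,\p_{\psi(j)}$ now have the same distances to the $d+1$ affinely independent points
$s\,\p_{\varphi(a)}$, $a\in R_j$, so they are equal. Set $\varphi(j):=\psi(j)$. This keeps
$\varphi$ injective, because the points of $\q$ are distinct. By induction,
\eqref{eq:placed} holds for all vertices of $\q$.

Rename each vertex $i$ of $\q$ as $\varphi(i)$. Then
$\la\bal^-,\p\ra=\la\bbe,\q\ra=s\la\bbe,\p\ra$, and Lemma~\ref{lem:roots}(b) gives
$\bal^-=s\cdot\bbe$. The ensemble $\bbe$ includes an edge or a triangle, and so it has a
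multiplicity equal to one. Thus $s$ is an integer. Finally, $\bbe$ visits every vertex of
$\q$, so $S$ is the image of $\varphi$.
\end{proof}

For global rigidity, we first show that the competing configuration inherits genericity.

\begin{lemma}\label{lem:inherit}
Under the hypotheses of Theorem~\ref{thm:global}, $\q$ is metrically generic.
\end{lemma}
\begin{proof}
Let $\v:=\la\bal,\p\ra$, and let $K$ be the field of real numbers that are algebraic over
$\QQ(\v)$. The edge lengths of the base of $\p$ lie in $K$. By Gram--Schmidt, we can move
$\p$ by a congruence so that the base has coordinates in $K$. Suppose that the points
before $\p_j$ have coordinates in $K$. Then their mutual distances lie in $K$, and the
measurements show that $l_{aj}(\p)\in K$ for all $a\in R_j$. Subtracting one of the
equations $|\p_j-\p_a|^2=l_{aj}(\p)^2$ from the other $d$ gives a non-singular linear
system for $\p_j$ over $K$. By induction, all edge lengths of $\p$ lie in $K$.

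On the other hand, the entries of $\v=\la\bbe,\q\ra$ lie in $\QQ(l(\q))$, which is algebraic
over $\QQ(m(\q))$. Therefore
\[
\trdeg\QQ[m(\x)]=\trdeg\QQ[m(\p)]\le\trdeg\QQ(\v)\le\trdeg\QQ[m(\q)].
\]
Since $\q$ also has $n$ points, evaluation maps $\QQ[m(\x)]$ onto $\QQ[m(\q)]$. By (F5), its
kernel is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
The points of $\p$ are distinct, and by Lemma~\ref{lem:roots}(b) the ensemble $\bal$
trilaterates $\p$ nicely. By Lemma~\ref{lem:inherit}, $\q$ is metrically generic. So we may
apply Theorem~\ref{thm:cert}, in the form just proved, with $(\p,\bal)$ and $(\q,\bbe)$
exchanged. After relabeling, $\p$ is congruent to $s\cdot\q_S$ and $\bbe=s\cdot\bal$, for an
integer $s\ge1$. Both configurations have $n$ points, so $\q_S$ is all of $\q$.
\end{proof}

\begin{remark}
Integrality of the multiplicities was used only to show that $s$ is an integer. The same
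proofs allow non-negative rational weights in $\bbe$ in Theorem~\ref{thm:global}, and in
$\bal$ in Theorem~\ref{thm:cert}. The scale $s$ is then a positive rational number.
\end{remark}

\end{document}
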